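\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.1in]{geometry}

\newcommand{\reals}{\mathbb{R}}
\DeclareMathOperator{\Harm}{Harm}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\grad}{grad}
\newcommand{\head}[1]{\bigskip\noindent\textbf{#1}\par\nopagebreak\medskip}

\begin{document}

\begin{center}
{\Large\bf Harmonic Cohomology of Manifolds With Boundary\\[3pt]
by Integration by Parts}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\head{1. Introduction}

This note gives a short proof of the following theorem of Cappell, DeTurck, Gluck and Miller [2006].

\medskip
\noindent\textbf{Theorem 1.} \emph{Suppose that the smooth Riemannian $n$-manifold $M$ is compact, connected and oriented, and that $\partial M\neq\emptyset$. Then for every $p$, the map $[\omega]\mapsto([\omega],[\delta\omega])$ is an isomorphism}
$$H^p(\Harm^*(M),d)\;\cong\;H^p(M;\reals)\oplus H^{p-1}(M;\reals).$$

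Here $\Omega^*(M)$ denotes the differential forms which are smooth up to the boundary, with no boundary conditions. By de\,Rham's theorem we identify the cohomology of $(\Omega^*(M),d)$ with $H^*(M;\reals)$. We write $\delta$ for the co-differential and $\Delta=d\delta+\delta d$ for the Laplacian. Since $d\Delta=\Delta d$, the kernel $\Harm^*(M)$ of $\Delta$ is a subcomplex of $\Omega^*(M)$.

The difficulty in Theorem 1 lies in showing that $\Delta$ maps $\Omega^p(M)$ onto itself. The original proof combines the Hodge--Morrey--Friedrichs decomposition, which requires elliptic theory up to the boundary, with the strong unique continuation theorem of Aronszajn, Krzywicki and Szarski [1962] for Lipschitz metrics. Surjectivity is also proved in Schwarz [1995], Theorem 3.4.10.

The shortest earlier route known to us passes through open manifolds. There Gaillard [2000] and Olbrich [2002] obtain surjectivity by quoting the same unique continuation theorem together with the existence theorem of Malgrange [1956], and Olbrich states the analogue of Theorem 1, with the same map up to sign. One can then reach $M$ by attaching an open collar. Amar [2018] works instead on the double of $M$, and again quotes unique continuation.

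We replace both the unique continuation theorem and the existence theory by the single inequality $\|u\|\le C\|\Delta u\|$, for forms $u$ supported near $M$ in its double. It is proved by multiplying $\Delta u$ by one expression and integrating by parts. Surjectivity then follows from the Riesz representation theorem, and Theorem 1 from a long exact sequence. The only result we quote from elliptic theory is the interior smoothness of weak solutions. No Hodge decomposition, Fredholm theory, compact embedding or boundary value problem is needed.

\medskip
\noindent\textbf{Example.} On $M=[0,1]$, the harmonic forms are $a+bx$ and $(a+bx)\,dx$. The form $x\,dx$ is not the differential of a harmonic function, and its class spans $H^1(\Harm^*(M),d)$. Its co-differential is the constant $-1$, which spans $H^0(M;\reals)$.

\medskip
\noindent\textbf{Remarks.} 1.\ A proof of Theorem 1 which quotes unique continuation leaves an essential part of the work to that citation. Indeed, let $h$ be closed and co-closed, with support in the interior of $M$. Theorem 1 lets us write $h=\delta\omega+d\eta$, so $\|h\|^2=\langle\omega,dh\rangle+\langle\eta,\delta h\rangle=0$. Taking $M$ to be the complement of a small ball, we find that a harmonic form on a closed, connected, oriented manifold is zero if it vanishes on a non-empty open set. In the Hilbert complex version of Theorem 1, due to Bei and Spreafico [2025], the analogous space of forms $h$ appears as a correction term.

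\smallskip
\noindent 2.\ The devices we use are classical. Weighted estimates go back to Carleman [1939]. Weights built from $e^{\lambda\psi}$, and the passage from such estimates to existence by duality, are in H\"ormander [1963]. The choice of $\psi$ as a Morse function with displaced critical points is that of Fursikov and Imanuvilov [1996]. Multiplying by a directional derivative is the method of Rellich [1940]; see Baldassari and Vessella [2017] for its use in a scalar Carleman estimate. Section 4 is standard homological algebra, and yields the same isomorphism as the original proof. Our contribution is the direct argument in Section 3.

\smallskip
\noindent 3.\ That argument is also shorter than the direct proofs of unique continuation known to us, such as the one in Chapter 8 of Boo\ss-Bavnbek and Wojciechowski [1993], and it gives existence at the same time. The reason is that we need an estimate for only one weight, with an unspecified constant. So there are no cut-off functions, no limit of weights, and no propagation from ball to ball.

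\head{2. The Weitzenb\"ock formula and Weyl's Lemma}

\noindent\textbf{Conventions and definitions.} Let $N$ be the double of $M$. It is a closed, connected, oriented smooth manifold, and $N\setminus M$ is open and non-empty. Extending locally and patching with a partition of unity, we can extend the metric of $M$, and any form on $M$, smoothly to $N$. Fix one such extension of the metric; it need not be symmetric under reflection.

We write $\nabla$ for the Levi-Civita connection, $|\cdot|$ for the pointwise norm, and $\langle\,,\rangle$ and $\|\cdot\|$ for the $L^2$ inner product and norm on $N$. Put $\|v\|_1^2=\|\nabla v\|^2+\|v\|^2$. For $U\subset N$ open, $\Omega^p_c(U)$ is the space of smooth $p$-forms with compact support in $U$.

For a vector field $Y$ and a tensor field $s$ on $N$, the divergence theorem applied to $|s|^2Y$ gives
\begin{equation}
\langle\nabla_Ys,s\rangle=-\tfrac12\int_N(\dv Y)\,|s|^2.
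\end{equation}
The Weitzenb\"ock formula (Lawson and Michelsohn [1989], Chapter II, \S8) says that
\begin{equation}
\Delta=\nabla^*\nabla+R,
\end{equation}
where $\nabla^*\nabla=-\operatorname{trace}\nabla^2$ and $R$ is a smooth endomorphism of the bundle of $p$-forms. By (2) and the product rule, if $\phi$ is a smooth function with gradient $Y$, then
\begin{equation}
e^{\phi}\Delta(e^{-\phi}v)=\Delta v+2\nabla_Yv-\bigl(|Y|^2-\dv Y\bigr)v .
\end{equation}

We will also use interior regularity, in the following local form; see de\,Rham [1955], Chapter V, or Taylor [1996], Chapter 5.

\medskip
\noindent\textbf{Weyl's Lemma.} \emph{Let $U\subset N$ be open, let $f$ be a smooth $p$-form on $U$, and let $w$ be a square-integrable $p$-form on $U$ such that $\langle w,\Delta u\rangle=\langle f,u\rangle$ for all $u\in\Omega_c^p(U)$. Then $w$ agrees almost everywhere with a smooth form on $U$, and this form satisfies $\Delta w=f$.}

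\head{3. Surjectivity of the Laplacian}

Let $M$ be as in Theorem 1. We prove the following lemma by solving the equation on a neighborhood of $M$, where the points of $\partial M$ are interior points.

\medskip
\noindent\textbf{Lemma 1.} \emph{For every $f\in\Omega^p(M)$ there is a $w\in\Omega^p(M)$ with $\Delta w=f$.}

\medskip
\noindent\emph{Proof.} Extend $f$ smoothly to $N$, and take $U$ from Lemma 2 below. By that lemma, $\Delta u\mapsto\langle f,u\rangle$ is a well-defined bounded linear functional on the subspace $\Delta\Omega_c^p(U)$ of the square-integrable $p$-forms on $U$. The Riesz representation theorem, applied to the closure of this subspace, gives a square-integrable $w$ with $\langle w,\Delta u\rangle=\langle f,u\rangle$ for all $u\in\Omega_c^p(U)$. By Weyl's Lemma, $w$ is smooth on $U$ and $\Delta w=f$ there. Restricting $w$ to $M$ proves Lemma 1, given the following estimate.

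\medskip
\noindent\textbf{Lemma 2.} \emph{There are an open set $U$ with $M\subset U\subset N$ and a constant $C$ such that}
$$\|u\|\le C\,\|\Delta u\|\qquad\text{\emph{for all }}u\in\Omega_c^p(U).$$

\noindent\emph{Proof of Lemma 2.} Take a Morse function on $N$. Some diffeomorphism of $N$ carries its finitely many critical points into $N\setminus M$. (If $n\ge2$, move them one at a time along arcs which miss the others. If $n=1$, then $N$ is a circle, and we compress an arc containing them.) So there is a smooth function $\psi$ on $N$ with no critical points in $M$. After scaling $\psi$ and adding a constant, we have $\psi\ge1$ on $N$, and $X=\grad\psi$ satisfies $|X|>1$ on $M$. Let $U$ be the set where $|X|>1$.

\medskip
\emph{First we choose the multiplier.} For $v\in\Omega^p(N)$, formula (2) gives
$$\langle\Delta v,\nabla_Xv\rangle
=\langle\nabla v,\nabla_X\nabla v\rangle+\langle\nabla v,Qv\rangle+\langle Rv,\nabla_Xv\rangle ,$$
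where $Q=\nabla\nabla_X-\nabla_X\nabla$. The operator $Q$ has order one, since $(Qv)(Z)=\nabla_{\nabla_ZX}v+F(Z,X)v$, where $F$ is the curvature of $\nabla$ on $p$-forms. By (1), the first term on the right equals $-\frac12\int_N(\dv X)|\nabla v|^2$. Hence all three terms are bounded in absolute value by a constant times $\|v\|_1^2$. Also $\langle\Delta v,v\rangle=\|\nabla v\|^2+\langle Rv,v\rangle$. We can therefore fix $K\ge1$ so that, for all $v$,
$$\langle\Delta v,\nabla_Xv\rangle\ge-(K-1)\|v\|_1^2
\qquad\text{and}\qquad
\langle\Delta v,v\rangle\ge\|v\|_1^2-K\|v\|^2 .$$
Put $Tv=\nabla_Xv+Kv$. Adding $K$ times the second inequality to the first, we get
\begin{equation}
\langle\Delta v,Tv\rangle\ge\|v\|_1^2-K^2\|v\|^2 .
\end{equation}

\emph{Next we choose a weight which cancels the last term of} (4). For $\lambda\ge1$, let $m=e^{\lambda\psi}$ and $\phi=m/\lambda$, so that $\grad\phi=mX$. Given $u\in\Omega_c^p(U)$, let $v=e^{\phi}u$. By (3),
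\begin{equation}
e^{\phi}\Delta u=\Delta v+2m\nabla_Xv-qv,
\qquad\text{where}\quad q=m^2|X|^2-\dv(mX).
\end{equation}
Pair the last two terms with $Tv$, and apply (1) with $Y=mX$ and with $Y=qX$. The two terms $\pm K\dv(mX)\,|v|^2$ cancel, leaving
\begin{equation}
\langle2m\nabla_Xv-qv,\,Tv\rangle=2\int_Nm\,|\nabla_Xv|^2+\int_NW|v|^2,
\end{equation}
where $W=\tfrac12\dv(qX)-Km^2|X|^2$.

The derivative of $m$ along $X$ is $\lambda|X|^2m$. Thus $q=m^2|X|^2-m(\lambda|X|^2+\dv X)$, and differentiating once more gives
$$W=\lambda m^2|X|^4+O(m^2)+O(\lambda^2m),$$
uniformly on $N$ and in $\lambda\ge1$. Since $\psi\ge1$, we have $\lambda^2\le e^\lambda\le m$. So there is a constant $B\ge0$, independent of $\lambda$, such that $W\ge(\lambda-B)\,m^2$ on $U$. Fix $\lambda=B+K^2$. Then $W\ge K^2$ on $U$, which contains the support of $v$.

\medskip
\emph{Finally we add} (4) \emph{and} (6). Using (5) and the Cauchy--Schwarz inequality, we obtain
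$$\|v\|_1^2\;\le\;\langle e^{\phi}\Delta u,\,Tv\rangle\;\le\;C\,\|\Delta u\|\,\|v\|_1 ,$$
with $C$ independent of $u$. Since $\phi>0$, it follows that $\|u\|\le\|v\|_1\le C\|\Delta u\|$. This proves Lemma 2, and hence Lemma 1.

\head{4. Proof of Theorem 1}

By Lemma 1, we have a short exact sequence of complexes
$$0\longrightarrow\Harm^*(M)\stackrel{i}{\longrightarrow}\Omega^*(M)\stackrel{\Delta}{\longrightarrow}\Omega^*(M)\longrightarrow0 .$$
If $\alpha$ is closed, then $\Delta\alpha=d\delta\alpha$ is exact, so $\Delta$ induces zero in cohomology. The long exact sequence therefore breaks into the pieces
\begin{equation}
0\longrightarrow H^{p-1}(M;\reals)\stackrel{\partial}{\longrightarrow}H^p(\Harm^*(M),d)\stackrel{i_*}{\longrightarrow}H^p(M;\reals)\longrightarrow0 .
\end{equation}
The connecting map is given by $\partial[\alpha]=[d\beta]$, where $\Delta\beta=\alpha$. These are vector spaces, so (7) already gives the direct sum in Theorem 1. The next lemma identifies a splitting.

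\medskip
\noindent\textbf{Lemma 3.} \emph{The rule $\bar\delta[\omega]=[\delta\omega]$ defines a left inverse of $\partial$.}

\medskip
\noindent\emph{Proof of Lemma 3.} On harmonic forms $d\delta=-\delta d$. Hence $\delta$ sends closed harmonic forms to closed forms, and differentials of harmonic forms to exact forms, so $\bar\delta$ is well defined. If $\alpha$ is closed and $\Delta\beta=\alpha$, then
$$\bar\delta\,\partial[\alpha]=[\delta d\beta]=[\alpha-d\delta\beta]=[\alpha].$$
This proves Lemma 3. Together with the exactness of (7), it shows that $(i_*,\bar\delta)$ is an isomorphism, which is the assertion of Theorem 1.

\head{References}

\begin{description}
\item[1939] T.\ Carleman, \emph{Sur un probl\`eme d'unicit\'e pour les syst\`emes d'\'equations aux d\'eriv\'ees partielles \`a deux variables ind\'ependantes}, Ark.\ Mat.\ Astr.\ Fys., \textbf{26B}, no.\ 17.

\item[1940] F.\ Rellich, \emph{Darstellung der Eigenwerte von $\Delta u+\lambda u=0$ durch ein Randintegral}, Math.\ Z., \textbf{46}, 635--636.

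\item[1955] G.\ de\,Rham, \emph{Vari\'et\'es Diff\'erentiables}, Hermann, Paris.

\item[1956] B.\ Malgrange, \emph{Existence et approximation des solutions des \'equations aux d\'eriv\'ees partielles et des \'equations de convolution}, Ann.\ Inst.\ Fourier, \textbf{6}, 271--355.

\item[1962] N.\ Aronszajn, A.\ Krzywicki and J.\ Szarski, \emph{A unique continuation theorem for exterior differential forms on Riemannian manifolds}, Ark.\ Mat., \textbf{4}, 417--453.

\item[1963] L.\ H\"ormander, \emph{Linear Partial Differential Operators}, Springer-Verlag, Berlin.

\item[1989] H.B.\ Lawson and M.-L.\ Michelsohn, \emph{Spin Geometry}, Princeton University Press, Princeton.

\item[1993] B.\ Boo\ss-Bavnbek and K.P.\ Wojciechowski, \emph{Elliptic Boundary Problems for Dirac Operators}, Birkh\"auser, Boston.

\item[1995] G.\ Schwarz, \emph{Hodge Decomposition --- A Method for Solving Boundary Value Problems}, Lecture Notes in Math., \textbf{1607}, Springer-Verlag, Berlin.

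\item[1996] A.V.\ Fursikov and O.Yu.\ Imanuvilov, \emph{Controllability of Evolution Equations}, Lecture Notes Series, \textbf{34}, Seoul National University.

\item[1996] M.E.\ Taylor, \emph{Partial Differential Equations I: Basic Theory}, Springer-Verlag, New York.

\item[2000] P.-Y.\ Gaillard, \emph{A Hodge theorem for noncompact manifolds}, arXiv:math/0003029.

\item[2002] M.\ Olbrich, \emph{Cohomology of convex cocompact groups and invariant distributions on limit sets}, arXiv:math/0207301, Section 2.

\item[2006] S.\ Cappell, D.\ DeTurck, H.\ Gluck and E.Y.\ Miller, \emph{Cohomology of harmonic forms on Riemannian manifolds with boundary}, Forum Math., \textbf{18}, 923--931; arXiv:math/0508372.

\item[2017] L.\ Baldassari and S.\ Vessella, \emph{A straightforward proof of Carleman estimate for second order elliptic operator and a three sphere inequality}, arXiv:1711.06647.

\item[2018] E.\ Amar, \emph{The LIR method. $L^r$ solutions of elliptic equation in a complete Riemannian manifold}, arXiv:1803.07811.

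\item[2025] F.\ Bei and M.\ Spreafico, \emph{On the cohomology of $L^2$-harmonic forms of an incomplete Riemannian manifold}, arXiv:2512.13854.
\end{description}

\end{document}
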